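\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{datastructure}{Data Structure}
\newtheorem{remark}{Remark}

\newcommand{\Ev}{{\mathcal{E}}}
\newcommand{\Od}{{\mathcal{O}}}
\newcommand{\z}{{\bar z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\Link}{\mathit{Link}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Down}{\mathit{Down}}
\newcommand{\Sep}{\mathit{Separate}}
\newcommand{\head}[1]{\smallskip\noindent\emph{#1}}

\title{Polynomial Set-Based Symbolic Algorithms for Parity Games\\
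in Constant Symbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set-based symbolic algorithm accesses a game graph only through Boolean
operations on vertex sets and through one-step predecessor and successor
operations. Its symbolic space is the number of sets it stores. For parity games
with $n$ vertices and $d$ priorities, Chatterjee, Dvo\v{r}\'ak, Henzinger and
Svozil achieved quasi-polynomially many symbolic operations with $O(d\log n)$
symbolic space, and Jurdzi\'nski, Morvan and Thejaswini lowered the space to
$O(\log d)$. We prove two results. (1)~Parity games can be solved with $O(n^7)$
symbolic operations and $O(1)$ symbolic space. The space is optimal up to a
constant factor, and neither bound depends on the number of priorities. Unlike
the earlier algorithms, this one uses the successor operation. (2)~With the
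predecessor operation alone, polynomially many operations and
$O(\log(1+\min\{d,\Delta\}))$ symbolic space suffice, where $\Delta$ is the
maximum out-degree. Both algorithms are deterministic, and neither selects
individual vertices or counts the elements of a set.
\end{abstract}

\section{Introduction}

We show that a fixed number of vertex sets is enough to solve every parity game
with polynomially many symbolic operations.

\head{Parity games.}
Two players move a token along the edges of a graph whose vertices carry
priorities. The parity of the highest priority seen infinitely often decides the
winner. Computing the winning sets is equivalent to model checking the modal
$\mu$-calculus~\cite{EJ91}, and it is a basic step in reactive synthesis.

\head{Set-based symbolic algorithms and their resources.}
The graphs that arise in verification are usually given implicitly, for instance
by binary decision diagrams. The set-based symbolic model~\cite{CDHL18,CDHS18}
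abstracts from the representation. An algorithm may combine and compare vertex
sets, and it may compute the predecessors ($\Pre$) or the successors ($\Post$)
of a set. It is charged for the number of these \emph{symbolic operations} and
for its \emph{symbolic space}, the largest number of sets it holds at once.

\head{Previous results.}
Let $n$ be the number of vertices and $d$ the number of priorities.
\begin{compactitem}
\item \emph{Explicit algorithms.} Calude et al.~\cite{CJKLS17} gave the first
quasi-polynomial algorithm. A recent preprint of OpenAI~\cite{OAI26} gives a
polynomial one; see Comin~\cite{Com26} for explicit exponents.
\item \emph{Set-based symbolic algorithms.} Direct fixpoint evaluation takes
$O(n^d)$ operations and $O(d)$ sets~\cite{EL86}. The fixpoint variables can even
share a single set~\cite{DR19}, but the number of operations remains exponential.
The algorithm of~\cite{CDHL17} takes $O(n^{d/3+1})$ operations and $O(n)$ sets.
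Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS18} obtained
$n^{O(\log d)}$ operations with $O(d\log n)$ sets. Jurdzi\'nski, Morvan and
Thejaswini~\cite{JMT22} reduced the space to $O(\log d)$, again with
quasi-polynomially many operations.
\item \emph{Query algorithms.} Jha and Chalasani~\cite{JC26} evaluate nested
fixpoints with polynomially many queries. Their algorithm may query any set of
its choice. For games, the ability to query singletons already reveals the whole
graph~\cite{CDHL18,JC26}. In the model considered here vertices cannot be named,
and every set has to be built from the input sets.
\end{compactitem}

\head{Open questions.}
Polynomially many symbolic operations are easy to obtain when space is
plentiful: compute the bisimulation quotient and solve it explicitly. However,
holding a partition with up to $n$ classes takes about $\log n$ sets, even in
binary encoding. The difficulty therefore lies in the space.
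\begin{compactitem}
\item \emph{Question 1.} Is constant symbolic space compatible with
quasi-polynomially many operations?
\item \emph{Question 2.} Is it even compatible with polynomially many?
\end{compactitem}

\begin{table}[t]
\centering
\caption{Set-based symbolic algorithms for parity games. Here
$\ell=\lceil\log_2(1+\min\{d,\Delta\})\rceil$, where $\Delta$ is the maximum
out-degree.}\label{tab:results}
\smallskip
\begin{tabular}{@{}lccc@{}}
\toprule
reference & one-step operations used & symbolic operations & symbolic space\\
\midrule
\cite{EL86} & $\Pre$ & $O(n^d)$ & $O(d)$\\
\cite{CDHL17} & $\Pre$ & $O(n^{d/3+1})$ & $O(n)$\\
\cite{CDHS18} & $\Pre$ & $n^{O(\log d)}$ & $O(d\log n)$\\
\cite{JMT22} & $\Pre$ & $n^{O(\log d)}$ & $O(\log d)$\\
Theorem~\ref{thm:main} & $\Pre$, $\Post$ & $O(n^7)$ & $O(1)$\\
Theorem~\ref{thm:pre} & $\Pre$ & $O(n^7\ell)$ & $O(\ell)$\\
\bottomrule
\end{tabular}
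\end{table}

\head{Our contributions.}
The answer to both questions is yes (see Table~\ref{tab:results}).
\begin{compactitem}
\item First, we give an algorithm with polynomially many symbolic operations
that needs only $O(1)$ sets and a stack of disjoint sets of a special shape
(Theorem~\ref{thm:black}). It refines a partition of the vertices without ever
storing that partition symbolically.
\item Second, we encode this stack, whatever its depth, by five sets per player.
This gives $O(n^7)$ operations and $O(1)$ symbolic space
(Theorem~\ref{thm:main}).
\item Third, we treat algorithms without $\Post$. That operation belongs to the
model of~\cite{CDHL18}, and~\cite{CDHS18} mentions it but does not use it. With
exactly the operations used in~\cite{CDHS18}, we obtain polynomially many
operations with $O(\log d)$ sets on all games, and with $O(1)$ sets on games of
bounded out-degree (Theorem~\ref{thm:pre}).
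\end{compactitem}
The non-symbolic work consists of polynomial bookkeeping and of solving at most
$2n$ explicit parity games with at most $2n$ vertices each. It is thus
quasi-polynomial by~\cite{CJKLS17}, and polynomial with the solvers
of~\cite{OAI26,Com26}. Our bounds on symbolic resources do not rely on those
preprints.

\head{Other related works.}
Solving two abstract games and refining where they disagree is the method of
three-valued abstraction refinement~\cite{dAR07,GLLS07}. What we add is a
refinement step whose splitting set can be recomputed without the earlier ones.
The procedure that finds this set descends from Zielonka's
algorithm~\cite{Zie98}. That a recursive call need only separate two dominions
is an idea of Parys~\cite{Par19}, and~\cite{JMT22} shows that such a recursion
may follow decompositions of the two dominions. Our cores are analogous to the
tangles of van Dijk~\cite{Dij18}. Recording breadth-first distances modulo three
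is a classical device~\cite{CF92}, and rebuilding a stack from a few bits per
vertex is familiar from space-efficient depth-first search~\cite{EHK15}.

\section{Preliminaries}

\subsection{Basic Definitions}

We mostly use the notation of~\cite{CDHS18}.

\head{Parity games.}
A parity game consists of a directed graph $(V,E)$ with $n$ vertices, each of
which has a successor, a partition $V=V_\Ev\cup V_\Od$, and a priority function
$\alpha\colon V\to\{0,\dots,d-1\}$. We write $V_c=\alpha^{-1}(c)$, and $\z$ for
the opponent of player $z\in\{\Ev,\Od\}$. Even priorities \emph{favour} $\Ev$ and
odd priorities favour $\Od$. A play is an infinite path in which the owner of
the current vertex chooses the next one. It is won by the player favoured by the
highest priority that occurs infinitely often. As usual we assume $d=O(n)$;
otherwise, add $O(d)$ operations for finding the non-empty sets $V_c$.

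\head{Winning sets.}
The winning set $W_z$ consists of the vertices from which $z$ has a strategy
that wins every play. We use memoryless determinacy~\cite{EJ91,Zie98}: the sets
$W_\Ev$ and $W_\Od$ partition $V$, and each player $z$ has a single strategy,
depending only on the current vertex, that wins from all of $W_z$.

\subsection{Symbolic Model of Computation}

\head{Operations and space.}
An algorithm is a RAM with additional variables that hold subsets of $V$. The
sets $V_\Ev,V_\Od,V_0,\dots,V_{d-1}$ are its read-only input. The symbolic
operations are $\cup$, $\cap$, $\setminus$, the tests $\subseteq$ and $=$, and
the one-step operations
\[
\Pre(S)=\{u\mid (u,v)\in E\text{ for some }v\in S\},\qquad
\Post(S)=\{v\mid (u,v)\in E\text{ for some }u\in S\}.
\]
There is no other access to sets or to the graph. Our operation counts include
all these operations. The symbolic space is the number of writable set variables
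in use at the same time, including those of suspended recursive calls.

\head{Attractors.}
For $X\subseteq G\subseteq V$, the attractor $\Attr_z(G,X)$ is the limit of the
\emph{stages} $X_0=X$ and
\[
X_{i+1}=X_i\cup\Bigl(\bigl(G\cap\Pre(X_i)\bigr)\setminus
\bigl(V_\z\cap\Pre(G\setminus X_i)\bigr)\Bigr).
\]
Computing it takes $O(n)$ operations and $O(1)$ sets. We call $X$
\emph{$z$-saturated in $G$} if every vertex of $G\setminus X$ with a successor
in $X$ belongs to $\z$ and has a successor in $G\setminus X$. The empty set and
every set $\Attr_z(G,X)$ are $z$-saturated in $G$.

\section{A Refinement Algorithm with a Black Box Stack}\label{sec:black}

In this section we reduce the problem to the implementation of a stack. The
algorithm has a \emph{two-way} version, which uses $\Pre$ and $\Post$, and a
\emph{one-way} version, which uses only $\Pre$. Statements apply to both unless
we say otherwise.

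\head{Key Idea.}
We refine a partition of $V$ until it determines the winning sets. For each set
used to split the partition, the RAM remembers a list of symbolic instructions
that computes it, and replays the list whenever the set is needed. If these
lists referred to earlier splitting sets, replays would nest and their cost
would multiply. We therefore construct every splitting set directly from the
input sets. The current partition only serves to decide which instructions to
execute.

\subsection{Abstract Games and Witnesses}

\head{Blocks and types.}
Let $\Q$ be a partition of $V$ into non-empty \emph{blocks}, each with a single
owner and a single priority. A set is \emph{aligned} if it is a union of blocks.
Two vertices are equivalent if they lie in the same block and in the same sets
$\Pre(B)$, $B\in\Q$. In the two-way version they must also lie in the same sets
$\Post(B)$. The equivalence classes are the \emph{types}, and there are at most
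$n$ of them.

The \emph{type table} lists, for each type, its block and the sets $\Pre(B)$
(and $\Post(B)$) that contain it. This table is ordinary RAM data. A one-step
operation maps an aligned set to a union of types, which the RAM can read from
the table.

\head{Abstract games.}
For each player $z$ we define an explicit game $\A_z$, with one node for each
block and one for each type. The node of a block $B$ belongs to $z$ and has edges
to the types contained in $B$. The node of a type $t$ belongs to the owner of
the vertices in $t$ and has edges to the blocks $B'$ with $t\subseteq\Pre(B')$.
Every node has the priority of its vertices. Let $D_z\subseteq V$ be the union
of the blocks from which $z$ wins $\A_z$.

\begin{definition}
A \emph{$z$-witness} is a directed graph on a set of blocks, whose edges we call
\emph{arcs}, together with a representative $r_z(B)\in B$ of each of these
blocks, such that:
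\begin{compactenum}
\item[(W1)] If $B\subseteq V_z$, then $B$ has exactly one arc, and it leads to a
block that contains a successor of $r_z(B)$. If $B\subseteq V_\z$, then the arcs
of $B$ lead to exactly the blocks that contain a successor of $r_z(B)$.
\item[(W2)] The highest priority on every cycle favours $z$.
\end{compactenum}
\end{definition}

The algorithm needs only the arcs. The representatives occur only in proofs.

\begin{lemma}\label{lem:abstract}
We have $V\setminus D_z\subseteq W_\z$. Moreover, a memoryless winning strategy
of $z$ in $\A_z$ yields a $z$-witness on the blocks of $D_z$.
\end{lemma}
\begin{proof}
Fix a memoryless winning strategy of $\z$ in $\A_z$. In the original game, at a
vertex of $V_\z$ of type $t$, let $\z$ move to a successor in the block that this
strategy chooses at $t$. Replace each vertex of a resulting play by its block
followed by its type. This gives a play of $\A_z$ that follows the strategy and
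has the same priorities, each repeated twice. Hence $\z$ wins from every vertex
outside $D_z$.

Now fix a memoryless winning strategy of $z$. For $B\subseteq D_z$, let $r_z(B)$
be any vertex of the type chosen at $B$. Draw arcs from $B$ to the blocks that
can be reached in two moves consistent with the strategy. These blocks lie in
$D_z$, and (W1) holds by construction. Repeating a cycle forever gives a play
consistent with the strategy, which proves~(W2).
\end{proof}

In what follows a witness is fixed for each player.

\begin{definition}
Let $G$ be aligned. A non-empty union $K\subseteq G$ of blocks of the $z$-witness
is \emph{$z$-closed in $G$} if every block of $K$ has an arc to a block of $K$,
and no arc leads from $K$ to $G\setminus K$. It is a \emph{core} if, in addition,
its blocks induce a strongly connected subgraph of the witness.
\end{definition}

If $D_z$ is non-empty, it is $z$-closed in $V$. Every block of a core lies on a
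cycle inside the core, so the highest priority of a core of player $z$
favours~$z$.

\subsection{The Algorithm}

\begin{algorithm}[t]
\caption{Refinement with Recorded Splitters}\label{alg:main}
$\Q\gets$ the non-empty sets among the $V_z\cap V_c$\;
\While{true}{
 compute the type table of $\Q$\;
 solve $\A_\Ev$ and $\A_\Od$ on the RAM, obtaining $D_\Ev$, $D_\Od$ and the two
 witnesses\;
 \lIf{$D_\Ev\cap D_\Od=\emptyset$}{\Return $(V\setminus D_\Od,\,D_\Od)$}
 run $\Sep(V,D_\Ev,D_\Od)$ until it aborts with a splitter $S$\;\label{l:run}
 record the symbolic instructions of this run, and refine $\Q$ by $S$\;
}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\Sep(G,K_\Ev,K_\Od)$}\label{alg:sep}
\uIf{$K_\Ev$ is not a core}{$z\gets\Ev$;\quad $R\gets\emptyset$\;}
\uElseIf{$K_\Od$ is not a core}{$z\gets\Od$;\quad $R\gets\emptyset$\;}
\Else{
 $p\gets$ the highest priority in $K_\Ev\cup K_\Od$;\quad
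 $z\gets$ the player favoured by $p$\;
 $R\gets\Attr_z(G,G\cap V_p)$\;\label{l:root}
}
\While{$K_z\not\subseteq R$}{
 $H\gets G\setminus R$;\quad $K'_\z\gets K_\z$\;
 $K'_z\gets$ a bottom strongly connected component of the $z$-witness restricted
 to $K_z\setminus R$\;
 $(U_\Ev,U_\Od)\gets\Sep(H,K'_\Ev,K'_\Od)$\;\label{l:rec}
 $T\gets H\setminus\Attr_\z(H,U_\z)$;\quad $X\gets\Attr_z(H,T)$\;
 \leIf{the call is rooted}{$Y\gets\Link(R,X)$}{$Y\gets X$}
 $R\gets R\cup Y$\;
}
\Return $(U_\Ev,U_\Od)$, where $U_z=R$ and $U_\z=G\setminus R$\;
\end{algorithm}

\head{Algorithm Description.}
Algorithm~\ref{alg:main} is the main loop. When $D_\Ev$ and $D_\Od$ overlap, it
calls Algorithm~\ref{alg:sep}, which tries to separate them. This is impossible,
and the failure yields a set that refines $\Q$. The sets $D_z$, $K_z$ and $K'_z$
are kept as lists of block numbers in the RAM. The other sets of
Algorithm~\ref{alg:sep} are computed symbolically.

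The player $z$ chosen in a call of $\Sep$ is its \emph{active player}. The call is
\emph{rooted} if $K_\Ev$ and $K_\Od$ are both cores. In that case the vertices of
$G\cap V_p$ are its \emph{roots}. Since the highest priorities of the two cores
have different parities, $p$ occurs in $K_z$ and does not occur in $K_\z$.

The operation $\Link(R,X)$ keeps the part of $X$ that is attached to $R$. It is
the limit of the stages
\[
Y_0=X\cap\Pre(R),\qquad Y_{i+1}=Y_i\cup\bigl(X\cap N(Y_i)\bigr),
\]
where $N(S)=\Pre(S)\cup\Post(S)$ in the two-way version and $N(S)=\Pre(S)$ in the
one-way version.

\head{Aborting.}
As soon as a stage of an $\Attr$ or $\Link$ computation is not aligned, the
entire run of Line~\ref{l:run} of Algorithm~\ref{alg:main} \emph{aborts}, and
that stage is the \emph{splitter}. Until then all sets in
Algorithm~\ref{alg:sep} are aligned, and the RAM tracks them as lists of blocks.
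Each new stage is a Boolean combination of aligned sets and of one-step images
of aligned sets. The RAM therefore obtains it from the type table as a union of
types. It sees whether the stage is aligned and, if not, how it splits the
blocks. In particular, \emph{no block is constructed symbolically during the
run}.

\subsubsection{Correctness}

The two witnesses come from different games, and neither need describe a
strategy in the original game. Nevertheless, on aligned sets they behave like
strategies, because an aligned set contains a block exactly when it contains the
representative of that block.

\begin{lemma}\label{lem:attr}
Let $K$ be $z$-closed in an aligned set $G$, and let $X\subseteq G\setminus K$.
If all stages of $\Attr_\z(G,X)$ are aligned, then $\Attr_\z(G,X)\cap K=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $X_i\cap K=\emptyset$, and let $B$ be a block of $K$. If
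$B\subseteq V_z$, then $r_z(B)$ has a successor in $K\subseteq G\setminus X_i$.
If $B\subseteq V_\z$, then all successors of $r_z(B)$ in $G$ lie in $K$, so none
lies in $X_i$. In both cases $r_z(B)\notin X_{i+1}$. As $X_{i+1}$ is aligned, it
is disjoint from $B$.
\end{proof}

A call $\Sep(G,K_\Ev,K_\Od)$ is \emph{legal} if $G$ is aligned, $K_\Ev$ is
$\Ev$-closed in $G$, and $K_\Od$ is $\Od$-closed in $G$.

\begin{invariant}\label{inv}
Whenever the condition of the while-loop of Algorithm~\ref{alg:sep} is tested,
$R\subseteq G$ is aligned, $z$-saturated in $G$, and disjoint from $K_\z$.
\end{invariant}

\begin{proposition}[Separation]\label{prop:sep}
Consider a legal call in which $K_\Ev$ and $K_\Od$ have $a$ and $b$ blocks.
\begin{compactenum}
\item The call maintains Invariant~\ref{inv}. Either the run aborts during the
call, or the call returns a partition $(U_\Ev,U_\Od)$ of $G$ into aligned sets
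with $K_\Ev\subseteq U_\Ev$ and $K_\Od\subseteq U_\Od$.
\item Including itself, it gives rise to at most $3ab$ calls, all of them legal.
\end{compactenum}
\end{proposition}
\begin{proof}
We use induction on $a+b$ and follow the run up to a possible abort. The
invariant holds initially. This is clear if $R=\emptyset$. In a rooted call it
follows from Lemma~\ref{lem:attr}, because $K_\z\cap V_p=\emptyset$. Now consider
an iteration that starts with the invariant.

\emph{The recursive call is legal and smaller.} The set $K_\z$ lies in $H$, so it
is $\z$-closed in $H$. Let $B$ be a block of $K_z\setminus R$. It has an arc to a
block of $K_z$. If that block lies in $R$, then $r_z(B)$ has a successor in $R$.
By saturation, $r_z(B)$ then belongs to $\z$ and has a successor in $H$. By (W1)
and closedness, $B$ has an arc to the block of this successor, and that block
lies in $K_z$. So in either case $B$ has an arc into $K_z\setminus R$. It follows
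that every block of the bottom component $K'_z$ has an arc into $K'_z$, and that
no arc leads from $K'_z$ to $H\setminus K'_z$. Thus $K'_z$ is a core in $H$.
Moreover $K'_z\ne K_z$: in a rooted call $K_z$ contains a root, which lies in
$R$, and in any other call $K_z$ is not a core. Hence the induction hypothesis
applies to Line~\ref{l:rec}.

\emph{The invariant is preserved.} The set $T\subseteq U_z$ is disjoint from
$K_\z$. By Lemma~\ref{lem:attr}, so are $X$ and $Y\subseteq X$. Let
$v\in H\setminus Y$ have a successor in $R\cup Y$. We must show that $v\in V_\z$
and that $v$ has a successor in $H\setminus Y$. If $v$ has a successor in $Y$,
then $v\notin X$, because $X\cap\Pre(Y)\subseteq Y$. The claim then follows from
the saturation of $X$ in $H$. If $v$ has no successor in $Y$, it follows from the
saturation of $R$ in $G$.

\emph{The iteration adds $K'_z$ to $R$.} Since $K'_z$ is disjoint from $U_\z$,
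Lemma~\ref{lem:attr} gives $K'_z\subseteq T\subseteq X$. This suffices if the call
is not rooted. If it is rooted, then $K_z$ is strongly connected, so some arc
leads from a block $B$ of $K'_z$ to $K_z\setminus K'_z$. This arc ends in $R$,
because $K'_z$ is a bottom component of $K_z\setminus R$. Therefore
$r_z(B)\in X\cap\Pre(R)\subseteq Y$, and $B\subseteq Y$ by alignment. Likewise,
if a block of $K'_z$ has an arc to a block in $Y$, then its representative lies
in $X\cap\Pre(Y)\subseteq Y$, and so the whole block lies in $Y$. As $K'_z$ is
strongly connected, $K'_z\subseteq Y$.

The sets $K'_z$ of different iterations are thus pairwise disjoint. So the loop
ends, and on exit $K_z\subseteq R$ and $K_\z\subseteq G\setminus R$.

\emph{Counting calls.} The children of a rooted call are rooted, and their sets
$K'_z$ together miss at least one block of $K_z$. By induction a rooted call gives
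rise to at most $ab$ calls, because $1+(a-1)b\le ab$ and $1+a(b-1)\le ab$. An
unrooted call with active player $\Od$ has only rooted children, which gives at
most $1+ab\le 2ab$ calls. An unrooted call with active player $\Ev$ has children
of these two kinds, which gives at most $1+2ab\le 3ab$ calls.
\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
Algorithm~\ref{alg:main} returns $(W_\Ev,W_\Od)$ after at most $n$ iterations.
\end{proposition}
\begin{proof}
If $D_\Ev\cap D_\Od\neq\emptyset$, then the call in Line~\ref{l:run} is legal. By
Proposition~\ref{prop:sep} it cannot return, so it aborts. The splitter is not
aligned, and hence the number of blocks grows. This happens at most $n-1$ times.
Once $D_\Ev\cap D_\Od=\emptyset$, Lemma~\ref{lem:abstract} gives
$V\setminus D_\Od\subseteq W_\Ev$ and
$D_\Od\subseteq V\setminus D_\Ev\subseteq W_\Od$.
\end{proof}

The computation of $T$ and the operation $\Link$ are there to give $R$ the
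following shape, on which both implementations of the stack rely.

\begin{lemma}[Shape]\label{lem:shape}
In a legal rooted call, the following hold whenever Line~\ref{l:rec} is reached.
\begin{compactenum}
\item Every vertex of $R$ is joined to a root by a path inside $R$, none of whose
edges has a root as its tail. In the one-way version the path is directed towards
the root. In the two-way version its edges may be traversed in either direction.
\item No vertex of $(G\setminus R)\cap V_z$ has a successor in $R$.
\item In the two-way version, no vertex of $R\cap V_\z$ other than a root has a
successor in $G\setminus R$.
\item The recursive call is rooted, and its priority is smaller than $p$.
\end{compactenum}
\end{lemma}
\begin{proof}
(1) A non-root added in Line~\ref{l:root} has an edge into the preceding stage.
A vertex added by $\Link$ is joined inside $Y$, by a path of the required kind,
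to a vertex that has an edge into the previous value of $R$. The set $Y$ contains
no root.

(2) This is part of saturation.

(3) Let $v\in R\cap V_\z$ be a non-root. If $v$ was added in Line~\ref{l:root},
then all its successors in $G$ lie in the preceding stage. Otherwise $v\in Y$ in
some iteration. All successors of $v$ in the set $H$ of that iteration lie in
$X$. For $v\in T$ this holds because $H\setminus T$ is $\z$-saturated in $H$, and
for $v\in X\setminus T$ it holds by the definition of the attractor. Since
$X\cap\Post(Y)\subseteq Y$, these successors lie in $Y$.

(4) Both $K'_\Ev$ and $K'_\Od$ are cores. They lie in $K_\Ev\cup K_\Od$, whose
priorities are at most $p$, and in $H$, which is disjoint from $V_p$.
\end{proof}

\subsubsection{Symbolic Resources}

While a call is suspended in Line~\ref{l:rec}, the only set it has to keep is
$R$. When the recursive call returns, we recover $H=U_\Ev\cup U_\Od$ and
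$G=H\cup R$. At most two suspended calls are unrooted, and we give each of them a
variable. For the rooted calls we use a stack.

\begin{datastructure}\label{ds}
The stack supports two operations.
\begin{compactitem}
\item $\mathit{push}(G,R,z,p)$ is executed by a rooted call just before
Line~\ref{l:rec}.
\item $\mathit{pop}()$ is executed just after Line~\ref{l:rec}. It removes the
most recent entry and returns its set $R$.
\end{compactitem}
The values $z$ and $p$ of all entries are kept in the RAM. The stack has to work
only for the sequences of operations that occur in Algorithm~\ref{alg:sep}.
\end{datastructure}

\begin{theorem}\label{thm:black}
Suppose that Data Structure~\ref{ds} is implemented with $s$ sets, working sets
included, and with $O(\tau)$ symbolic operations per push or pop, where
$\tau\ge n$. Then Algorithm~\ref{alg:main} computes the winning sets with
$O(n^6\tau)$ symbolic operations and $s+O(1)$ symbolic space.
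\end{theorem}
\begin{proof}
Correctness is Proposition~\ref{prop:correct}. We bound the resources in three
steps.

\emph{Splitters.} A run of Line~\ref{l:run} makes at most $3n^2$ calls. Each
accounts for at most one push, one pop and $O(1)$ computations of $\Attr$ and
$\Link$. The run therefore takes $O(n^2\tau)$ operations and $s+O(1)$ sets. It
starts with an empty stack and reads only the input sets and its own variables.
Replaying the recorded instructions at any later time thus reproduces the
splitter within the same bounds.

\emph{Blocks.} The RAM describes a block by its owner, its priority and one bit
for each of the fewer than $n$ splitters. To construct the block, start with
$V_z\cap V_c$ in one extra variable. Replay the splitters one after another, and
intersect with or subtract each of them. This takes $O(n^3\tau)$ operations.

\emph{Type table.} Order the at most $2n$ test sets $\Pre(B')$ and, in the two-way
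version, $\Post(B')$. Splitting a block $B$ by these sets in turn defines a binary
tree whose non-empty leaves are the types in $B$. We explore its non-empty nodes
in passes from the root to a leaf, keeping the current node in a second extra
variable. At each node we construct the next test set, and note in the RAM which
of the two children are non-empty. Each pass after the first is steered through
a non-empty node not yet visited, so every pass ends at a new type. Over all
blocks there are at most $n$ passes, and each constructs $O(n)$ blocks. The table
therefore costs $O(n^5\tau)$ operations.

There are at most $n$ iterations, and the output is obtained from a union of at
most $n$ blocks. Replays are never nested, so $s+O(1)$ sets suffice throughout.
\end{proof}

\section{Implementing the Stack with Constantly Many Sets}\label{sec:const}

In this section we implement Data Structure~\ref{ds} for the two-way version. We
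keep one stack for each active player. Fix a player $z$, and let
$(R_1,p_1),\dots,(R_m,p_m)$ be the entries with active player $z$, from the oldest
to the most recent. The sets $R_i$ are pairwise disjoint, and the priorities
$p_i$ are distinct by Lemma~\ref{lem:shape}(4). A vertex $v\in R_i$ has
\emph{level} $\lambda(v)=i$. Let $Z=\bigcup_i(R_i\cap V_{p_i})$ be the set of all
roots of these entries.

\head{Key Idea.}
The priority of a root reveals its level. Every other vertex has the same level
as its parent in a breadth-first search from the roots, but it cannot store
which neighbour is its parent. However, each edge can be oriented so that the
level does not decrease along it. The level of a vertex is then the minimum or
the maximum level in a class of its neighbours that a constant number of bits
can describe. We show that the levels can be recovered from these equations.

\head{Orienting the edges.}
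An edge is \emph{free} if its tail is not in $Z$. We write $u\rhd v$ if there is
a free edge $(u,v)$ with $u\in V_z$, or a free edge $(v,u)$ with $v\in V_\z$.
Two vertices are thus joined by a free edge exactly when $u\rhd v$ or $v\rhd u$.
Both images of this relation take $O(1)$ symbolic operations:
\begin{align*}
\Up(S)&=\{u\mid u\rhd v\text{ for some }v\in S\}
 =\bigl((V_z\cap\Pre(S))\setminus Z\bigr)\cup\Post\bigl((S\cap V_\z)\setminus Z\bigr),\\
\Down(S)&=\{v\mid u\rhd v\text{ for some }u\in S\}
 =\bigl((V_\z\cap\Pre(S))\setminus Z\bigr)\cup\Post\bigl((S\cap V_z)\setminus Z\bigr).
\end{align*}

\begin{lemma}\label{lem:order}
If $u,v\in R_1\cup\dots\cup R_m$ and $u\rhd v$, then $\lambda(u)\le\lambda(v)$.
\end{lemma}
\begin{proof}
Suppose that $\lambda(v)<\lambda(u)$, and consider the call that pushed the set
containing $v$. For that call, $v\in R$ and $u\in G\setminus R$. An edge $(u,v)$
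with $u\in V_z$ contradicts Lemma~\ref{lem:shape}(2). A free edge $(v,u)$ with
$v\in V_\z$ contradicts Lemma~\ref{lem:shape}(3).
\end{proof}

\head{The encoding.}
For $v\in R_i$, let $\delta(v)$ be the distance from $v$ to $R_i\cap Z$ in the
\emph{undirected} graph formed by the free edges inside $R_i$. It is finite by
Lemma~\ref{lem:shape}(1). A \emph{parent} of $v$ is a neighbour $u$ in this graph
with $\delta(u)=\delta(v)-1$. Every non-root has a parent. We store five sets:
\[
Z,\qquad L_t=\{v\mid\delta(v)\equiv t \bmod 3\}\quad(t=0,1,2),\qquad
M=\{v\mid v\rhd u\text{ for some parent $u$ of $v$}\}.
\]
Subscripts of $L$ are read modulo three. The part of the encoding inside $R_i$
depends only on $(R_i,p_i)$, and not on the other entries.

\begin{lemma}[Decoding]\label{lem:decode}
Let $S$ be the least set that contains $Z\setminus V_{p_m}$ and is closed under
the following rules, for all $t$ and all $v\in L_t\setminus Z$.
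\begin{compactenum}
\item[(a)] If $v\in M$ and some $u\in L_{t-1}$ with $v\rhd u$ lies in $S$, then
$v\in S$.
\item[(b)] If $v\notin M$ and every $u\in L_{t-1}$ with $u\rhd v$ lies in $S$,
then $v\in S$.
\end{compactenum}
Then $S=R_1\cup\dots\cup R_{m-1}$.
\end{lemma}
\begin{proof}
Let $S^*=R_1\cup\dots\cup R_{m-1}$. Since the priorities $p_i$ are distinct,
$Z\setminus V_{p_m}=Z\cap S^*$.

For $S\subseteq S^*$ we check that $S^*$ is closed under the rules. In (a),
Lemma~\ref{lem:order} gives $\lambda(v)\le\lambda(u)<m$. In (b), let $u$ be a
parent of $v$. Then $u\in L_{t-1}$, and $u\rhd v$ because $v\notin M$. So the
premise gives $u\in S^*$, and $\lambda(v)=\lambda(u)<m$.

For $S^*\subseteq S$ we use induction on $(\lambda(v),\delta(v))$ in
lexicographic order. The roots in $S^*$ lie in $S$. Let
$v\in (S^*\cap L_t)\setminus Z$. If $v\in M$, then $v$ has a parent $u$ with
$v\rhd u$. By induction $u\in S$, so rule (a) applies.

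If $v\notin M$, consider any $u\in L_{t-1}$ with $u\rhd v$. By
Lemma~\ref{lem:order}, $\lambda(u)\le\lambda(v)$. If the inequality is strict,
then $u\in S$ by induction. Otherwise $u$ and $v$ are joined by a free edge inside
the same set $R_i$, so $|\delta(u)-\delta(v)|\le1$. Together with
$\delta(u)\equiv\delta(v)-1\pmod 3$, this forces $\delta(u)=\delta(v)-1$. Again
$u\in S$ by induction. So rule (b) applies.
\end{proof}

\begin{proposition}\label{prop:stack}
In the two-way version, Data Structure~\ref{ds} can be implemented with $O(1)$
sets and $O(n)$ symbolic operations per push or pop.
\end{proposition}
\begin{proof}
For the empty stack all five sets are empty. To push $(R,p)$, add
$F_0=R\cap V_p$ to $Z$ and to $L_0$. Then, for $i=0,1,\dots$ and while
$F_i\neq\emptyset$, compute
\[
F_{i+1}=\bigl(R\cap(\Up(F_i)\cup\Down(F_i))\bigr)\setminus(L_0\cup L_1\cup L_2),
\]
add $F_{i+1}$ to $L_{i+1}$, and add $F_{i+1}\cap\Up(F_i)$ to $M$. This is a
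breadth-first search with $F_i=\{v\in R\mid\delta(v)=i\}$. It keeps only two
consecutive layers and has at most $n$ rounds.

To pop, start with $S=Z\setminus V_{p_m}$ and execute, for $t=0,1,2$,
\[
S\gets S\cup\bigl(L_t\cap M\cap\Up(L_{t-1}\cap S)\bigr)
\cup\bigl(L_t\setminus(Z\cup M\cup\Down(L_{t-1}\setminus S))\bigr).
\]
Repeat this until $S$ is stable, which takes at most $n+1$ rounds. The two added
terms are rules (a) and (b). By Lemma~\ref{lem:decode},
$R_m=(L_0\cup L_1\cup L_2)\setminus S$. Removing $R_m$ from the five sets leaves
the encoding of the remaining entries.

We use one such structure per player. The RAM knows which of the two holds the
most recent entry.
\end{proof}

Theorem~\ref{thm:black} and Proposition~\ref{prop:stack} give our main result.

\begin{theorem}\label{thm:main}
The winning sets of a parity game with $n$ vertices can be computed by a
deterministic set-based symbolic algorithm, using $\Pre$ and $\Post$, with
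$O(n^7)$ symbolic operations and $O(1)$ symbolic space.
\end{theorem}

\begin{remark}[Non-symbolic resources]
The RAM stores the instruction lists, the type table, the witnesses and the block
lists of the suspended calls. All of them have polynomial size and are maintained
in polynomial time. The only other work is solving $\A_\Ev$ and $\A_\Od$ once per
iteration. Any solver that returns memoryless winning strategies can be used.
\end{remark}

\section{Implementing the Stack without the Successor Operation}\label{sec:pre}

In this section we implement Data Structure~\ref{ds} for the one-way version.
Let $\Delta$ be the maximum out-degree and
$\ell=\lceil\log_2(1+\min\{d,\Delta\})\rceil$. We use a single stack for both
players, with entries $(G_1,R_1,p_1),\dots,(G_m,R_m,p_m)$ from the oldest to the
most recent. By Lemma~\ref{lem:shape}(4), $m\le d$ and $G_{i+1}=G_i\setminus R_i$
for $i<m$. We also put $G_{m+1}=G_m\setminus R_m$.

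\head{Key Idea.}
A backward search from the roots finds all of $R_i$. It leaves $R_i$ only through
the \emph{boundary} $\partial_i=G_{i+1}\cap\Pre(R_i)$. To stop it there, it is
enough to know in how many boundaries each vertex lies.

\head{The encoding.}
Let $\kappa_i(v)=|\{j\mid i\le j\le m,\ v\in\partial_j\}|$. The sets $R_j$ are
disjoint, so $\kappa_1(v)\le\min\{d,\Delta\}$. We store $G_1$ and the binary
digits of $\kappa_1$, with one set per digit. The usual carry rule adds or
subtracts one on a given set of vertices with $O(\ell)$ operations. A new digit
is allocated only when a carry requires it, so $\Delta$ need not be known.

\begin{lemma}\label{lem:counter}
The set $R_i$ consists of the vertices that can reach $G_i\cap V_{p_i}$ by a
directed path inside $C_i=\{v\in G_i\mid\kappa_i(v)=0\}$.
\end{lemma}
\begin{proof}
For $j\ge i$ we have $\partial_j\subseteq G_{i+1}$, so $R_i\subseteq C_i$. By
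Lemma~\ref{lem:shape}(1), every vertex of $R_i$ has a path as stated. Conversely,
such a path ends in $R_i$. If it started outside $R_i$, it would contain a vertex
of $G_i\setminus R_i$ with a successor in $R_i$. That vertex lies in $\partial_i$
and hence not in $C_i$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stackpre}
In the one-way version, Data Structure~\ref{ds} can be implemented without
$\Post$, with $O(\ell)$ sets and $O(n\ell)$ symbolic operations per push or pop.
\end{proposition}
\begin{proof}
A push increments the counters on $(G\setminus R)\cap\Pre(R)$, and stores $G$ as
$G_1$ if the stack was empty.

A pop makes working copies of $G_1$ and $\kappa_1$ and processes $i=1,\dots,m$ in
turn. Given $G_i$ and $\kappa_i$, it finds $R_i$ by the backward search of
Lemma~\ref{lem:counter}. It then computes $G_{i+1}$ and $\partial_i$, and obtains
$\kappa_{i+1}$ by decrementing the working counters on $\partial_i$. At the end it
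decrements the stored counters on $\partial_m$ and returns $R_m$. Step $i$ takes
$O(|R_i|+\ell)$ operations. Since the sets $R_i$ are non-empty and disjoint, the
total is $O(n\ell)$.
\end{proof}

Theorem~\ref{thm:black} and Proposition~\ref{prop:stackpre} give the following.

\begin{theorem}\label{thm:pre}
With $\Pre$ as the only one-step operation, the winning sets of a parity game
with $n$ vertices, $d$ priorities and maximum out-degree $\Delta$ can be computed
deterministically with $O(n^7\ell)$ symbolic operations and $O(\ell)$ symbolic
space, where $\ell=\lceil\log_2(1+\min\{d,\Delta\})\rceil$. In particular,
$O(n^7)$ operations and $O(1)$ sets suffice for games of bounded out-degree.
\end{theorem}

\section{Conclusion}

Parity games can be solved with polynomially many symbolic operations in constant
symbolic space. Three questions remain. First, we have not removed $\Post$ from
Theorem~\ref{thm:main} for games of unbounded out-degree. The proof of
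Lemma~\ref{lem:decode} needs the distances of adjacent vertices to differ by at
most one, and this fails for directed distances. Second, our algorithms use
polynomial non-symbolic memory, so they do not address the stricter setting
raised in~\cite{JC26}, in which that memory is charged as well. Third, we have
not optimised the exponent~$7$. For small $d$ the algorithms
of~\cite{CDHL17,CDHS18} need fewer operations, at the price of more sets, and it
would be interesting to know whether constant space forces a larger exponent.

\end{document}
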